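\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbb G}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fw}{\mathfrak w}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\DeclareMathOperator{\Rm}{Rm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Attaining the optimal pinching]{Attaining the optimal pinching over a nilpotent Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

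\subjclass[2020]{53C20, 53C30, 22E25}
\keywords{Pinched negative curvature. Nilpotent cusps. Heintze groups. Ptolemy inequality}

\begin{abstract}
If a complete manifold has sectional curvature in $[-a^2,-1]$ and a virtually nilpotent fundamental group of step $k$, then $a\ge k$. Belegradek and Kapovitch proved this, and showed that on such a manifold every $a>k$ occurs. We prove that $a=k$ occurs as well, on every such manifold and in every step. We also determine all Heintze groups on which a left-invariant metric attains the pinching allowed by the spectrum of the defining derivation. They include the dilation extensions of all Carnot groups. As a consequence, every Carnot group carries a homogeneous distance which satisfies the inequality of Ptolemy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Answering a question of Gromov, in their 2005 paper \cite{BK1} Belegradek and Kapovitch established the following result.

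\medskip

\noindent\textbf{Theorem.} \emph{Let $M$ be a complete Riemannian manifold whose sectional curvature satisfies $-a^2\le K\le -1$, and suppose that $\pi_1(M)$ has a subgroup of finite index which is nilpotent of step $k$. Then $a\ge k$. Moreover, for every $\ve>0$ the manifold $M$ admits a complete metric with}
\begin{equation}\label{BK}
-(k+\ve)^2\le K\le -1.
\end{equation}

The theorem identifies $k^2$ as the infimum of the possible pinching ratios, but it does not say whether this infimum is a minimum. For $k=1$ it is, because of the cusps of constant curvature. For $k=2$ the cusps of the other rank one symmetric spaces give examples, and Eberlein and Heber \cite{EH} found quarter pinched homogeneous metrics over all nilpotent groups of step two. When $k\ge 3$ there is no symmetric model, and to our knowledge it has remained undecided whether one can take $\ve=0$ in \eqref{BK}. The natural way to improve the pinching is to rescale the nilpotent group so that its bracket becomes small. Passing to the limit in this procedure is of no use, since the limiting group is Abelian.

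The objective of this paper is to settle the question in the affirmative. Our first main result is the following.

\begin{theorem}\label{T:cusp}
Let $N$ be a simply connected nilpotent Lie group of step $k\ge 2$, and let $C$ be a compact group of automorphisms of $N$. There exists on $\R\times N$ a complete metric $dr^2+g_r$, invariant under $N\rtimes C$, such that at every point and for every plane
\[
-k^2<K<-1.
\]
\end{theorem}

The metric is explicit, see \eqref{metric} below, and no grading of $N$ is assumed. Combined with the classification in \cite{BK2}, Theorem \ref{T:cusp} removes the $\ve$ from \eqref{BK}.

\begin{corollary}\label{C:BK}
Let $M$ be a connected manifold which admits a complete metric of pinched negative curvature, and suppose that $\pi_1(M)$ has a subgroup of finite index which is nilpotent of step $k\ge 2$. Then $M$ admits a complete metric with $-k^2\le K\le -1$. In particular, every compact infranilmanifold of step $k\ge2$ is the cross-section of a cusp of finite volume with this pinching.
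\end{corollary}

The same question can be asked for homogeneous metrics. By a theorem of Heintze \cite{He}, a homogeneous manifold of negative curvature is a group $H=N\rtimes_D\R$ with a left-invariant metric, where $D$ is a derivation of the Lie algebra $\fn$ of $N$ whose eigenvalues have positive real part. We normalise $D$ so that the smallest real part is $1$, and we call $\La$ the largest one. We denote by $V_\la\subset\fn$ the real subspace corresponding to the generalised eigenspaces with real part $\la$. Our second main result decides exactly when the ratio $\La^2$ is attained.

\begin{theorem}\label{T:heintze}
Let $H=N\rtimes_D\R$ be as above.
\begin{itemize}
\item[(i)] If a left-invariant metric on $H$ satisfies $-a^2\le K\le-1$, then $a\ge\La$.
\item[(ii)] There exists a left-invariant metric on $H$ with $-\La^2\le K\le-1$ if and only if both of the following conditions hold:
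\begin{itemize}
\item[(A)] the restrictions of $D$ to $V_1$ and $V_\La$ are diagonalisable over $\mathbb C$;
\item[(B)] the subspace $[V_1,V_1]$ has a $D$-invariant complement in $\fn$.
\end{itemize}
\end{itemize}
In particular, such a metric exists whenever $D$ is diagonalisable over $\mathbb C$.
\end{theorem}

Part (i) and the necessity of (A) are elementary, and we include them for completeness. The content of the theorem lies in the sufficiency and in the appearance of (B).

\begin{remark}\label{R:B}
Condition \emph{(B)} does not follow from \emph{(A)}. Let $\fn$ have basis $X,Y,Z,Z',W$, with $[X,Y]=Z$ as the only nontrivial bracket, and let
\[
DX=X,\quad DY=Y,\quad DZ=2Z,\quad DZ'=2Z'+Z,\quad DW=3W.
\]
Here $\La=3$ and \emph{(A)} holds, but no left-invariant metric has $-9\le K\le-1$.
\end{remark}

When $D$ generates the dilations $\delta_t$ of a Carnot group, the exact bound $K\le-1$ has a consequence on the group itself. On a group of Heisenberg type the gauge $(|z|^4+16|\sigma|^2)^{1/4}$ defines a distance \cite{Cy}. On the Heisenberg group this distance is a visual metric of the complex hyperbolic space, and it therefore satisfies the inequality of Ptolemy. Homogeneous distances exist on all Carnot groups, see \cite{HS}. The next result shows that the stronger property can always be achieved too.

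\begin{corollary}[A Ptolemaic gauge in every step]\label{C:ptolemy}
Let $\bG$ be a Carnot group of step $k$ and homogeneous dimension $Q$. Then $\bG\rtimes\R$ has a left-invariant metric with $-k^2\le K\le-1$ and volume entropy $Q$. Furthermore, there is a left-invariant distance $\rho$ on $\bG$, inducing its topology, such that $\rho(\delta_tg,\delta_tg')=t\rho(g,g')$ and, for all $g_1,\dots,g_4\in\bG$,
\begin{equation}\label{ptolemy}
\rho(g_1,g_3)\rho(g_2,g_4)\le\rho(g_1,g_2)\rho(g_3,g_4)+\rho(g_2,g_3)\rho(g_1,g_4).
\end{equation}
\end{corollary}

We recall that $Q$ is the conformal dimension of the boundary of $\bG\rtimes\R$, see Pansu \cite{Pa}, so that the visual metric $\rho$ realises this dimension.

Let us indicate where the difficulty lies. When the bracket vanishes, the curvature equals $-1$ on a whole family of planes. A bracket of size $\ve$ perturbs the curvature of nearby planes in both directions, and there is no room to absorb the perturbation, no matter how small $\ve$ is. In Lemma \ref{L:upper} we show that the terms which cannot be absorbed combine in two exact ways. Three of them form a perfect square, as they do in the complex hyperbolic space. Two more, which are absent in step two, cancel precisely where this square vanishes. Condition (B) expresses that the square has no margin to spare.

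Several ingredients come from earlier work. Rescaling the metric to make the bracket small goes back to Heintze \cite{He}. Metrics on $\R\times N$ which warp the successive quotients of the lower central series at different rates were used by Shen \cite{Sh} and in \cite{BK1}, and \eqref{metric} is a metric of this type. The quarter pinched case of the homogeneous problem is the subject of \cite{EH}, and pinching near $k^2$ for extensions of Carnot groups was studied by Healy \cite{Hea}. We do not address the existence of finite volume manifolds with optimal pinching.

The paper is arranged as follows. Section \ref{S:prelim} contains the curvature formula on which everything rests. In Section \ref{S:ends} we prove two algebraic estimates, one for each end of the curvature interval. Theorem \ref{T:cusp} and Corollary \ref{C:BK} are proved in Section \ref{S:cusp}, and Theorem \ref{T:heintze} and Corollary \ref{C:ptolemy} in Section \ref{S:hom}.

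\section{Preliminaries}\label{S:prelim}

We begin by isolating an algebraic expression. Let $\fn$ be a Euclidean space, $S$ and $R$ symmetric endomorphisms of $\fn$, and $b=[\cdot,\cdot]$ a skew-symmetric bilinear map $\fn\times\fn\to\fn$. We write $\|b\|$ for the least constant such that $|[X,Y]|\le\|b\||X||Y|$. We define $U$ by
\[
2\sa U(X,Y),W\da=\sa[W,X],Y\da+\sa[W,Y],X\da,
\]
and we let
\begin{align}
G_S&=\sa SX,X\da\sa SY,Y\da-\sa SX,Y\da^2,\notag\\
\sM[S,b]&=\tfrac32\sa[X,Y],SY\da-\sa[SX,Y],Y\da-\tfrac12\sa[X,SY],Y\da-\tfrac12\sa[Y,SY],X\da,\label{M}\\
\sN[b]&=-\tfrac34|[X,Y]|^2-\tfrac12\sa[X,[X,Y]],Y\da-\tfrac12\sa[Y,[Y,X]],X\da\label{N}\\
&\qquad+|U(X,Y)|^2-\sa U(X,X),U(Y,Y)\da.\notag
\end{align}
For $c\in\R$ and $X,Y\in\fn$ we then set
\begin{equation}\label{K}
\sK[S,R,b]=-c^2\sa RY,Y\da-G_S+2c\,\sM[S,b]+\sN[b].
\end{equation}
Note that $\sN$ is quadratic in $b$, that $\sM$ is linear in each of $S$ and $b$, and that
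\begin{equation}\label{shift}
\sM[S+tI,b]=\sM[S,b],\qquad t\in\R.
\end{equation}
We call $(c,X,Y)$ \emph{admissible} if $|Y|=1$, $\sa X,Y\da=0$ and $c^2+|X|^2=1$.

\subsection{The curvature formula}

Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\fn$, and let $g_r$, $r\in\R$, be a smooth family of inner products on $\fn$, regarded as left-invariant metrics on $N$. The metric $dr^2+g_r$ on $\R\times N$ is complete, since each slab $[r_1,r_2]\times N$ is covered by the translates of a compact set. Define the $g_r$-symmetric endomorphisms $S$ and $R$ by
\[
g_r(SX,Y)=\tfrac12\,\p_r g_r(X,Y),\qquad R=\p_rS+S^2.
\]
The following formula is standard, and versions of it are used in \cite{He, BK1}. We derive it because the signs in \eqref{M} will matter.

\begin{proposition}\label{P:curv}
If $b$ is the Lie bracket of $\fn$ and all inner products are taken in $g_r$, then
\[
\sa\Rm(c\p_r+X,Y)Y,c\p_r+X\da=\sK[S,R,b].
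\]
In particular, the sectional curvatures at level $r$ are the values of \eqref{K} on admissible triples.
\end{proposition}

\begin{proof}
We use the convention $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For a left-invariant field $Y$ one has $\nabla_Y\p_r=\nabla_{\p_r}Y=SY$. Hence $\Rm(Y,\p_r)\p_r=-RY$, which gives the first term in \eqref{K}. The expression \eqref{N} is the curvature $\sa\Rm(X,Y)Y,X\da$ of $(N,g_r)$, see \cite[7.30]{Be}. By the Gauss equation, the corresponding ambient quantity is $\sN-G_S$. Finally,
\begin{align*}
\sa\Rm(X,Y)Y,\p_r\da&=-\sa\nabla_X(SY)-\nabla_Y(SX)-S[X,Y],Y\da\\
&=\sa\nabla_XY,SY\da-\sa\nabla_YY,SX\da+\sa[X,Y],SY\da.
\end{align*}
Inserting the formula of Koszul,
\[
2\sa\nabla_XY,W\da=\sa[X,Y],W\da-\sa[Y,W],X\da+\sa[W,X],Y\da,
\]
we obtain \eqref{M}. The last assertion holds because every tangent plane contains a unit vector $Y$ orthogonal to $\p_r$.
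\end{proof}

\subsection{Heintze groups}\label{SS:heintze}

The Lie algebra of $H=N\rtimes_D\R$ is $\R\xi\oplus\fn$, with $[\xi,X]=DX$. Consider an inner product for which $\xi$ is a unit vector orthogonal to $\fn$. In the coordinates $(r,n)\mapsto n\exp(-r\xi)$ the corresponding left-invariant metric is $dr^2+g_r$, with $g_r(X,Y)=\sa e^{rD}X,e^{rD}Y\da$. At $r=0$ one finds
\begin{equation}\label{SR}
S=\tfrac12(D+D^T),\qquad R=S^2+SA-AS,\qquad\text{where }A=\tfrac12(D-D^T).
\end{equation}
By homogeneity it suffices to compute the curvature there.

For an arbitrary left-invariant metric, a unit normal to $\fn$ has the form $t\xi+X$ with $t>0$ and $X\in\fn$. Now $\operatorname{Ad}(\exp Y)$ changes this vector by $-tDY$, up to terms lying deeper than $Y$ in the lower central series. Since $D$ is invertible on each term of that series, finitely many conjugations remove $X$. Every left-invariant metric is thus isometric to one of the above form, with $D$ replaced by $tD$.

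\subsection{The boundary at infinity}\label{SS:bdry}

Let $\mathcal X$ be a complete simply connected manifold with $K\le-1$, let $\omega\in\p\mathcal X$, and let $B$ be a Busemann function of $\omega$. For $\zeta\in\p\mathcal X\setminus\{\omega\}$, let $\zeta_r$ be the point of the geodesic from $\omega$ to $\zeta$ at which $B=r$. Then
\begin{equation}\label{ham}
\rho(\zeta,\zeta')=\lim_{r\to\infty}\exp\big(\tfrac12 d(\zeta_r,\zeta'_r)-r\big)
\end{equation}
is a distance which induces the topology of $\p\mathcal X\setminus\{\omega\}$, see \cite{Bo} and the appendix of \cite{HP}. By a theorem of Foertsch and Schroeder \cite{FS} it satisfies \eqref{ptolemy}. The triangle inequality shows that the expression under the limit is nonincreasing in $r$.

\section{The two ends of the curvature interval}\label{S:ends}

This section is purely algebraic, and the identity of Jacobi plays no role in it. Throughout, $(c,X,Y)$ is admissible, $x=|X|$, $0<\delta\le1$, and $\ve=\|b\|$. We treat the lower bound first. It is the easier one, because all the terms containing the bracket vanish to second order on the planes where the bound is attained.

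\begin{lemma}\label{L:lower}
Let $\La\ge1$, and let $\fn=\fz\oplus\fw$ be an orthogonal decomposition preserved by $S$ and $R$, with $[\fz,\fn]=0$. Suppose that $S=\La$ and $R=\La^2$ on $\fz$, and that $0\le S\le\La-\delta$ and $R\le\La^2-\delta$ on $\fw$. If $\ve\le\delta/(12\La)$, then $\sK\ge-\La^2$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the norms of the $\fw$-components of $X$ and $Y$, and let $P=\La-S$. Since $0\le P\le\La$, we have
\[
\sa PX,X\da\sa PY,Y\da\le\tfrac\La2\big(\sa PX,X\da+x^2\sa PY,Y\da\big).
\]
Expanding $G_S$, we infer that
\[
\La^2x^2-G_S\ge\tfrac\La2\big(\sa PX,X\da+x^2\sa PY,Y\da\big)\ge\tfrac\delta2(u^2+x^2v^2).
\]
Moreover $c^2\sa(\La^2-R)Y,Y\da\ge\delta c^2v^2$. Since $c^2+x^2=1$, this gives
\[
\sK+\La^2\ge\tfrac\delta2(u^2+v^2)+2c\sM+\sN.
\]
A bracket only depends on the $\fw$-components of its arguments. Therefore $|\sM|\le\ve\La(3uv+\frac12v^2)$. For the same reason $|U(X,X)|\le\ve u$ and $|U(Y,Y)|\le\ve v$, and so $\sN\ge-\frac{11}4\ve^2uv$. It follows that $2c\sM+\sN\ge-6\La\ve(u^2+v^2)$, and the lemma is proved.
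\end{proof}

The upper bound is of a different nature, and it is the heart of the paper.

\begin{lemma}\label{L:upper}
Let $\fn=\fn_1\oplus\fn_2\oplus\fn_3$ be an orthogonal decomposition preserved by $S$ and $R$, such that
\begin{equation}\label{incl}
[\fn_1,\fn_1]\subset\fn_2,\qquad[\fn,\fn_2\oplus\fn_3]\subset\fn_3.
\end{equation}
Suppose that $S=R=1$ on $\fn_1$, that $S=2$ and $R=4$ on $\fn_2$, and that $S\ge1+\delta$ and $R\ge1+\delta$ on $\fn_3$. Let $L=\|S\|$. If $\ve\le\delta/(25L)$, then $\sK\le-1$.
\end{lemma}

\begin{proof}
We denote the components of a vector by subscripts, and we write $X'=X_2+X_3$, $Y'=Y_2+Y_3$ and $T=S-1$. Thus $0\le T\le L$. By \eqref{incl},
\[
[X,Y]=Z+E,\qquad Z=[X_1,Y_1]\in\fn_2,\qquad E=[X',Y]+[X_1,Y']\in\fn_3.
\]
We introduce the vector $\Xi$ and the number $\Delta\ge0$ by
\begin{equation}\label{Delta}
\Xi=cY_2-\tfrac12Z,\qquad\Delta^2=|\Xi|^2+x^2|Y_2|^2+|Y_3|^2+|X'|^2.
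\end{equation}
Neither $|Y_2|$ nor $|Z|$ is controlled by $\Delta$. We only have
\begin{equation}\label{small}
x|Y'|\le2\Delta,\qquad x|Z|\le2x|\Xi|+2x|Y_2|\le4\Delta,\qquad|E|\le3\ve\Delta.
\end{equation}

We start from the terms of \eqref{K} which contain no bracket. Admissibility gives
\[
G_S=x^2+\sa TX,X\da+x^2\sa TY,Y\da+G_T,
\]
and $G_T\ge0$ because $T\ge0$. Using $c^2+x^2=1$, we find
\begin{equation}\label{part1}
1-c^2\sa RY,Y\da-G_S\le-3c^2|Y_2|^2-x^2|Y_2|^2-\delta|Y_3|^2-\delta|X'|^2.
\end{equation}

Next, by \eqref{shift} we may replace $S$ with $T$ in \eqref{M}. Since $TY=Y_2+TY_3$, we obtain from \eqref{incl}
\begin{align*}
2c\sM&=3c\sa Z,Y_2\da-c\sa[Y,Y_2],X_3\da\\
&\quad+3c\sa E,TY_3\da-2c\sa[TX,Y],Y_3\da-c\sa[X,TY],Y_3\da-c\sa[Y,TY_3],X_3\da.
\end{align*}
By \eqref{small}, the four terms in the second line are bounded by $9$, $2$, $2$ and $1$ times $L\ve\Delta^2$, respectively. Hence
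\begin{equation}\label{part2}
2c\sM\le3c\sa Z,Y_2\da-c\sa[Y,Y_2],X_3\da+14L\ve\Delta^2.
\end{equation}

We turn to \eqref{N}. Since $Z\perp E$ and double brackets lie in $\fn_3$,
\begin{align*}
\sN&=-\tfrac34|Z|^2+\tfrac12\sa[Y,Z],X_3\da-\tfrac34|E|^2-\tfrac12\sa[X,Z+E],Y_3\da+\tfrac12\sa[Y,E],X_3\da\\
&\quad+|U(X,Y)|^2-\sa U(X,X),U(Y,Y)\da.
\end{align*}
All brackets are orthogonal to $\fn_1$, so that
\[
|U(X,Y)|\le\tfrac\ve2(x|Y'|+|X'|),\qquad|U(X,X)|\le\ve x|X'|,\qquad|U(Y,Y)|\le\ve|Y'|.
\]
Together with \eqref{small}, these bounds give
\begin{align}\label{part3}
\sN&\le-\tfrac34|Z|^2+\tfrac12\sa[Y,Z],X_3\da+\big(2\ve+\tfrac32\ve^2+\tfrac32\ve^2+\tfrac94\ve^2+2\ve^2\big)\Delta^2\\
&\le-\tfrac34|Z|^2+\tfrac12\sa[Y,Z],X_3\da+10\ve\Delta^2.\notag
\end{align}

We now add \eqref{part1}, \eqref{part2} and \eqref{part3}. Five terms are not controlled by $\Delta^2$, and they combine as follows:
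\begin{align}
-3c^2|Y_2|^2+3c\sa Z,Y_2\da-\tfrac34|Z|^2&=-3|\Xi|^2,\label{first}\\
-c\sa[Y,Y_2],X_3\da+\tfrac12\sa[Y,Z],X_3\da&=-\sa[Y,\Xi],X_3\da\le\ve\Delta^2.\label{second}
\end{align}
Since $L\ge1$, we conclude that $\sK+1\le(-\delta+25L\ve)\Delta^2\le0$.
\end{proof}

\begin{remark}
In step two the left-hand side of \eqref{second} is zero. In higher step its two summands cannot be estimated separately. Each of them has size $\ve|Y_2||X_3|$ when $\Xi=0$, whereas $\Delta^2$ only contains $x^2|Y_2|^2+|X_3|^2$, and $x$ may be much smaller than $\ve$.
\end{remark}

\section{The main theorem for cusps}\label{S:cusp}

Before proving Theorem \ref{T:cusp} we record what Section \ref{S:ends} says about a graded bracket. This case will serve as the model at each level of the cusp.

\begin{proposition}\label{P:graded}
Let $\fn=W_1\oplus\dots\oplus W_k$ be an orthogonal decomposition, and let $S_0=j$ on $W_j$. Let $\beta$ be a skew-symmetric bilinear map with $\beta(W_i,W_j)\subset W_{i+j}$, where $W_l=0$ for $l>k$. If $\|\beta\|\le1/(25k)$, then on admissible triples
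\[
-k^2\le\sK[S_0,S_0^2,\beta]\le-1.
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{L:lower} with $\fz=W_k$, and Lemma \ref{L:upper} with $\fn_1=W_1$, $\fn_2=W_2$ and $\fn_3=\bigoplus_{j\ge3}W_j$. In both cases $\delta=1$.
\end{proof}

In a general nilpotent algebra the bracket has further components, from $W_i\times W_j$ to $W_l$ with $l>i+j$. If $W_j$ is warped at the rate $j$, they decay towards the cusp and blow up in the opposite direction. We therefore let all the rates move towards the common value $3/2$, which lies strictly between $1$ and $k$. This creates a margin in the curvature, and we arrange for the margin to decay no faster than the unwanted components.

\begin{proof}[Proof of Theorem \ref{T:cusp}]
Fix a $C$-invariant inner product $\sa\cdot,\cdot\da$ on $\fn$. Let $\fn=\fn^1\supset\dots\supset\fn^k\supset\fn^{k+1}=0$ be the lower central series, and let $W_j$ be the orthogonal complement of $\fn^{j+1}$ in $\fn^j$. These subspaces are $C$-invariant, and $[W_i,W_j]\subset\bigoplus_{l\ge i+j}W_l$. For a constant $0<\ve\le1$ to be chosen, define
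\begin{equation}\label{metric}
\chi(r)=\frac{e^{r/2k}}{1+e^{r/2k}},\qquad f_j=\frac{\chi^{2kj}}{\ve\,(1-\chi)^{3k}},\qquad g_r=\sum_{j=1}^kf_j(r)^2\,\sa\cdot,\cdot\da\big|_{W_j}.
\end{equation}
The metric $dr^2+g_r$ is complete and invariant under $N\rtimes C$. In what follows, the constants $C_1,C_2$ and those implicit in $O(\cdot)$ depend only on $\fn$ and $\sa\cdot,\cdot\da$.

Since $\chi'=\chi(1-\chi)/2k$, the operator $S$ acts on $W_j$ as multiplication by
\[
s_j=f_j'/f_j=(1-\chi)j+\tfrac32\chi.
\]
With $S_0$ as in Proposition \ref{P:graded}, we thus have
\begin{equation}\label{Schi}
S=(1-\chi)S_0+\tfrac32\chi,\qquad\|R-S^2\|=\|\chi'(\tfrac32-S_0)\|\le\tfrac12\chi.
\end{equation}

Fix $r$, and identify $(\fn,g_r)$ with $(\fn,\sa\cdot,\cdot\da)$ by the isometry which multiplies $W_j$ by $f_j$. This leaves $S$ and $R$ unchanged, and it multiplies the component $W_i\times W_j\to W_l$ of the bracket by
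\[
\frac{f_l}{f_if_j}=\ve(1-\chi)^{3k}\chi^{2k(l-i-j)}.
\]
Let $b^{0}$ be the part of the original bracket with $l=i+j$. The transported bracket $b$ can be written as
\[
b=(1-\chi)\beta+e,\qquad\beta=\ve(1-\chi)^{3k-1}b^0,\qquad\|\beta\|\le C_1\ve,\qquad\|e\|\le C_1\ve\chi.
\]
By \eqref{shift} and \eqref{Schi} we have $\sM[S,b]=(1-\chi)\sM[S_0,b]$. Consequently, on admissible triples,
\begin{equation}\label{scale}
2c\sM[S,b]+\sN[b]=(1-\chi)^2\big(2c\sM[S_0,\beta]+\sN[\beta]\big)+O(\ve\chi).
\end{equation}

It remains to compare the terms without bracket. Take an orthonormal basis adapted to the $W_j$, in which $S$ has eigenvalues $\mu_a$, and $X$, $Y$ have coordinates $x_a$, $y_a$. Then
\[
c^2\sa S^2Y,Y\da+G_S=\sum_ac^2y_a^2\mu_a^2+\sum_{a<a'}(x_ay_{a'}-x_{a'}y_a)^2\mu_a\mu_{a'}.
\]
This is a convex combination of the products $s_is_j$, and its weights do not depend on $\chi$. We write
\[
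s_is_j=(1-\chi)^2ij+\omega_{ij},\qquad\omega_{ij}=\tfrac32(i+j)\chi(1-\chi)+\tfrac94\chi^2,
\]
and we let $\vartheta=1-(1-\chi)^2=2\chi(1-\chi)+\chi^2$. Since $k\ge2$,
\begin{align*}
\omega_{ij}-\vartheta&\ge\chi(1-\chi)+\tfrac54\chi^2\ge\chi,\\
k^2\vartheta-\omega_{ij}&\ge(2k^2-3k)\chi(1-\chi)+(k^2-\tfrac94)\chi^2\ge\chi.
\end{align*}
Combining this with \eqref{Schi}, \eqref{scale} and Proposition \ref{P:curv}, we see that every sectional curvature has the form
\[
K=(1-\chi)^2\sK[S_0,S_0^2,\beta]-\omega+\mathscr E,
\]
where
\[
\vartheta+\chi\le\omega\le k^2\vartheta-\chi,\qquad|\mathscr E|\le(\tfrac12+C_2\ve)\chi.
\]
We finally choose $\ve$ so that $C_1\ve\le1/(25k)$ and $C_2\ve\le1/4$. Proposition \ref{P:graded} then yields
\[
-k^2+\tfrac14\chi\le K\le-1-\tfrac14\chi,
\]
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:BK}]
We use the main theorem of \cite{BK2}: a manifold with amenable fundamental group which admits a complete metric of pinched negative curvature is diffeomorphic either to the M\"obius band, or to the product of a line with the total space of a flat Euclidean vector bundle over a compact infranilmanifold. The first case is excluded since $k\ge2$. In the second one,
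\[
M\cong\R\times\big(\Gamma\backslash(N_0\times\R^l)\big),\qquad\Gamma\subset(N_0\rtimes\Phi)\times O(l),
\]
where $N_0$ is a simply connected nilpotent Lie group and $\Phi$ is a finite group of automorphisms. A subgroup of finite index of the torsion-free group $\Gamma$ is isomorphic to a lattice in $N_0$. Commensurable torsion-free nilpotent groups have the same step, and so $N_0$ has step $k$. The metric of Theorem \ref{T:cusp}, for $N=N_0\times\R^l$ and $C=\Phi\times O(l)$, descends to $M$. When $l=0$ the end $\{r\le0\}$ has finite volume, since the functions $f_j$ in \eqref{metric} decay exponentially as $r\to-\infty$.
\end{proof}

\section{Left-invariant metrics}\label{S:hom}

In this last section we prove Theorem \ref{T:heintze} and Corollary \ref{C:ptolemy}. We use the notation \eqref{SR}, and we extend inner products and quadratic forms to Hermitian ones on $\fn\otimes\mathbb C$.

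\subsection{The obstructions}

\begin{lemma}\label{L:eigen}
Let $X\in\fn\otimes\mathbb C$, $\zeta=\la+i\tau$ and $P=(S-\la)X$.
\begin{itemize}
\item[(a)] If $DX=\zeta X$, then $\sa SX,X\da=\la|X|^2$ and $\sa RX,X\da=\la^2|X|^2-|P|^2$.
\item[(b)] If $D^TX=\zeta X$, then $\sa RX,X\da=\la^2|X|^2+3|P|^2$.
\end{itemize}
In either case, if $P=0$ then $X$ is an eigenvector of both $D$ and $D^T$, with conjugate eigenvalues, or $X=0$.
\end{lemma}

\begin{proof}
In both cases $\sa SX,X\da=\la|X|^2$, which means that $P\perp X$. By \eqref{SR},
\[
\sa RX,X\da=|SX|^2+2\operatorname{Re}\sa AX,SX\da.
\]
It suffices to insert $SX=\la X+P$, together with $AX=i\tau X-P$ in case (a) and $AX=-i\tau X+P$ in case (b). The last assertion follows from $D+D^T=2S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:heintze}, part (i) and necessity in (ii)]
Consider a left-invariant metric with $-a^2\le K\le-1$. By Section \ref{SS:heintze} we may assume that it has the standard form for the derivation $tD$, with $t>0$. The planes containing $\p_r$ give $1\le R\le a^2$. Lemma \ref{L:eigen}(a), applied to an eigenvalue of least real part, gives $t\ge1$. Lemma \ref{L:eigen}(b), applied to one of largest real part, gives $t\La\le a$. This proves (i).

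Suppose now that $a=\La$. Then $t=1$, and $P=0$ for every eigenvector of $D$ with $\la=1$ and for every eigenvector of $D^T$ with $\la=\La$. If $DX=\zeta X$ and $D^TX=\bar\zeta X$, then $X$ is orthogonal to the range of $D-\zeta$. Hence $D$ has no nontrivial Jordan block with $\la=1$, and in the same way $D^T$ has none with $\la=\La$. This is (A).

We have also shown that $S=1$ on $V_1$ and that $V_1$ is invariant under $D^T$. It follows that $R=1$ on $V_1$, and that $V_1^\perp$ is $D$-invariant. Therefore $V_1^\perp=\bigoplus_{\la>1}V_\la$, and this space contains $[\fn,\fn]$.

To prove (B), let $X,Y\in V_1$ be orthonormal and let $Z=[X,Y]$. For small $h$ we test the bound $K\le-1$ on the orthogonal vectors $\p_r+hX$ and $Y_h=Y+\frac h2Z$. Let $T=S-1$. Since brackets are orthogonal to $V_1$, the expressions \eqref{M} and \eqref{N}, evaluated at the pair $(hX,Y_h)$, are
\[
\sM=\tfrac34h^2\sa TZ,Z\da+O(h^3),\qquad\sN=-\tfrac34h^2|Z|^2+O(h^3).
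\]
Moreover $G_S=h^2|Y_h|^2+O(h^4)$. Proposition \ref{P:curv} thus gives
\[
0\ge\sK+(1+h^2)|Y_h|^2=h^2q(Z)+O(h^3),
\]
where
\[
q(Z)=-\tfrac14\sa(R-1)Z,Z\da+\tfrac32\sa TZ,Z\da-\tfrac34|Z|^2.
\]
Hence $q([X,Y])\le0$, and by bilinearity and skew-symmetry this holds for all $X,Y\in V_1$.

Now let $X=X_1+iX_2$ and $Y=Y_1+iY_2$ be eigenvectors of $D$ in $V_1\otimes\mathbb C$. By the parallelogram law,
\[
q([X,Y])+q([X,\bar Y])=2\sum_{\mu,\nu=1}^2q([X_\mu,Y_\nu])\le0.
\]
On the other hand, each of $Z=[X,Y]$ and $Z=[X,\bar Y]$ satisfies $DZ=\zeta Z$ for some $\zeta$ with real part $2$. For such $Z$, Lemma \ref{L:eigen}(a) gives
\[
q(Z)=\big(-\tfrac34+\tfrac32-\tfrac34\big)|Z|^2+\tfrac14|(S-2)Z|^2=\tfrac14|(S-2)Z|^2.
\]
We conclude that $SZ=2Z$, and thus $D^TZ=\bar\zeta Z$. By (A), these vectors span $[V_1,V_1]\otimes\mathbb C$. Therefore $[V_1,V_1]$ is invariant under $D^T$, and its orthogonal complement is invariant under $D$. This is (B).
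\end{proof}

\subsection{The optimal metrics and their gauge}

\begin{proof}[Proof of Theorem \ref{T:heintze}, sufficiency in (ii)]
Assume (A) and (B). An invariant subspace is the sum of its intersections with the $V_\la$, so that $V_2=[V_1,V_1]\oplus\mathfrak c$ with $\mathfrak c$ invariant under $D$. By (A), the derivation $D$ is diagonalisable over $\mathbb C$ on $V_1$, on $V_\La$ and on $[V_1,V_1]$.

We declare the subspaces $[V_1,V_1]$, $\mathfrak c$ and $V_\la$, $\la\ne2$, to be mutually orthogonal. On each of them $D=\la+J+D_0$, where $J$ is diagonalisable over $\mathbb C$ with imaginary spectrum, and $D_0$ is nilpotent and commutes with $J$. Given $\eta>0$, a rescaled real Jordan basis provides an inner product for which $J$ is skew-symmetric and $\|D_0\|\le\eta$. The norm of $J$ is then its spectral radius, which does not depend on $\eta$. By \eqref{SR}, on the subspace in question
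\[
S=\la+O(\eta),\qquad R=\la^2+O(\eta),
\]
and both errors vanish when $D_0=0$.

Let $\fn_1=V_1$, let $\fn_2=[V_1,V_1]$, and let $\fn_3$ be the sum of the remaining subspaces. Since $[V_\la,V_\mu]\subset V_{\la+\mu}$, the inclusions \eqref{incl} hold and $\fz=V_\La$ is central. For $\eta$ small enough, $S$ and $R$ satisfy the hypotheses of Lemmas \ref{L:lower} and \ref{L:upper} with some $\delta>0$. Finally, we multiply the inner product of $\fn$ by a large constant. This does not affect $S$ and $R$, and it makes $\|b\|$ as small as we wish. The two lemmas and Proposition \ref{P:curv} give $-\La^2\le K\le-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ptolemy}]
Let $D$ act as multiplication by $j$ on the $j$-th layer, so that $\La=k$ and $\operatorname{tr}D=Q$. Theorem \ref{T:heintze} provides a metric $dr^2+g_r$ on $\R\times\bG$ with $-k^2\le K\le-1$. The lines $r\mapsto(r,g)$ are geodesics, and the distance between any two of them tends to zero as $r\to-\infty$. They thus issue from one point $\omega$ at infinity, the function $r$ is a Busemann function of $\omega$, and their other endpoints identify $\bG$ with the boundary deprived of $\omega$. Formula \eqref{ham} defines a distance $\rho$ on $\bG$ which induces its topology and satisfies \eqref{ptolemy}. It is left-invariant. It is homogeneous of degree one because $(r,g)\mapsto(r-\log t,\delta_tg)$ is an isometry.

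It remains to compute the entropy. The volume element is $e^{Qr}drdg$, and a $\rho$-ball of radius $t$ has Haar measure proportional to $t^Q$. Let $B_\ell$ be the Riemannian ball of radius $\ell\ge2$ centred at $(0,e)$. It contains the product of $(\ell-2,\ell-1)$ with the unit ball of $g_0$, and so its volume is at least a constant times $e^{Q\ell}$. Conversely, if $(r,g)\in B_\ell$, then $|r|\le\ell$, and the monotonicity in \eqref{ham}, used at the level $\max\{r,0\}$, gives $\rho(e,g)\le e^{(\ell-r)/2}$. The volume of $B_\ell$ is therefore at most a constant times
\[
\int_{-\ell}^\ell e^{Qr}e^{Q(\ell-r)/2}dr\le\frac2Q\,e^{Q\ell}.
\]
Hence the volume entropy equals $Q$.
\end{proof}

\end{document}
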